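# A Private-Value First-Price Auction with No Approximate Equilibrium

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a first-price auction with two bidders and private values that, for some $\epsilon>0$, has no $\epsilon$-equilibrium under any tie-breaking rule. The joint distribution of the values is symmetric, has marginals with bounded densities, and is carried by finitely many arcs of lines and hyperbolas. For any number $n\ge2$ of bidders, the distributions without approximate equilibria form an open and dense set in total variation.

**Key words:** first-price auctions, correlated values, equilibrium existence, monotone expanders

## 1 Introduction

In a first-price auction each bidder names a price, and whoever names the highest buys the object at that price. We consider the standard model of private values. Each bidder knows what the object is worth to itself and nothing more, and the values are drawn from a commonly known joint distribution, the *prior*. An analysis of revenue or efficiency usually starts from an equilibrium, or at least from an *$\epsilon$-equilibrium*: a profile of strategies from which no bidder can deviate and add more than $\epsilon$ to its expected payoff.

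Why might an equilibrium be missing? The familiar reason is ties. A bidder may want to bid just above a rival, and there is no least such bid. The usual remedies are to allow a small $\epsilon$, to restrict the bids to a fine grid, or to let the tie-breaking rule depend on the values.

The study of existence began with W. Vickrey (1961). B. Lebrun (1996) and E. Maskin and J. Riley (2000) treated asymmetric bidders. Affiliated values were treated by P. Milgrom and R. Weber (1982), S. Athey (2001), and P. Reny and S. Zamir (2004). For more general correlation, M. Jackson, L. Simon, J. Swinkels and W. Zame (2002) obtained equilibria with tie-breaking that depends on private information. Jackson and Swinkels (2005) obtained them with ordinary tie-breaking when the marginals have no atoms; see also S. Govindan and R. Wilson (2010).

These general theorems assume that the prior is absolutely continuous with respect to the product of its marginals. The assumption goes back to Milgrom and Weber (1985), whose theorem supplies an equilibrium on every grid. It fails whenever, with positive probability, one continuously distributed value is an exact function of another. To our knowledge it has remained open whether the first-price auction needs this assumption, even for $\epsilon$-equilibria.

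Bayesian games in general do need some such assumption. R. Simon (2003) found a game with no measurable equilibrium, and Z. Hellman (2014) found one in which no measurable profile is $\epsilon$-optimal at every type. R. Simon and G. Tomkowicz (2018) gave a three-player game with no $\epsilon$-equilibrium in the ex ante sense used here. Two-player examples appear in Batu, Simon and Tomkowicz (2021) and Simon and Tomkowicz (2022). These ex ante examples are built on infinite product spaces, with payoffs designed for the purpose. In an auction the payoffs are given, and only the prior can be chosen.

We show that the assumption cannot be dropped. For two bidders there is a symmetric prior, carried by finitely many arcs of lines and hyperbolas, with no $\epsilon$-equilibrium for small $\epsilon$. None of the three remedies helps. For every $n\geq 2$, priors without approximate equilibria are open and dense in total variation, and some of them have uniform marginals and lie arbitrarily close to the independent uniform prior. The curvature of the arcs matters: if they are all straight, then approximate equilibria exist.

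The proof first constructs a network of threshold gates on an interval whose equations have no approximate measurable solution. Here we use two devices of Simon and Tomkowicz (2018): a parity recursion that keeps a set from being nearly constant on small cells, and a forgotten coordinate that makes indifference rare. Their argument relies on independent coordinates. On an interval we use instead the monotone expanders of J. Bourgain and A. Yehudayoff (2013) and a covering argument.

The proof then makes two bidders carry out the network. Gates have been simulated in auctions in order to prove computational hardness, by Filos-Ratsikas et al. (2023) with subjective priors and by Filos-Ratsikas et al. (2025) with a common prior. The latter control feedback through weights that decrease from layer to layer. Our network has cycles, so we also need a way to pass information with no feedback at all. Nested pairs of bids provide it.

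Section 2 defines the network and the auction. Section 3 shows that the network has no approximate solution, and Section 4 deduces that the auction has no approximate equilibrium. Section 5 treats other priors, and Section 6 lists some questions.

## 2 The Auction

There are $n\ge2$ bidders, and values and bids lie in $[0,10]$. A strategy is a Borel map from a bidder's value to the probability distributions on bids. A *tie-breaking rule* is a Borel map assigning to each profile of values and bids a probability distribution on the highest bidders. The winner receives its value minus its bid, and the others receive zero. We call a prior *obstructed* if, for some $\epsilon>0$, no tie-breaking rule admits an $\epsilon$-equilibrium.

Two elementary facts will be used.

**(A)** An $\epsilon$-equilibrium with bids restricted to the multiples of $s$ is an $(\epsilon+s)$-equilibrium with unrestricted bids. Indeed, a bidder with value $v$ loses at most $s$ if it replaces each bid $b\ge v-s$ by $0$, and each other bid by the next multiple of $s$ strictly above it.

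**(B)** If two priors differ by at most $s$ on every Borel set, then an $\epsilon$-equilibrium for one is an $(\epsilon+40s)$-equilibrium for the other. This holds because payoffs lie in $[-10,10]$.

### The maps

Let $X=[0,1)$, and write $|A|$ for Lebesgue measure. A map $\varphi:X\to X$ is *piecewise Möbius* if $X$ splits into finitely many intervals, its *pieces*, on each of which $\varphi$ is an increasing Möbius function with no pole in the closure. Such maps are closed under composition. Taking images or preimages under one of them multiplies measure by at most a constant. We ignore the finitely many endpoints of pieces.

Bourgain and Yehudayoff (2013, Theorem 4) proved the following; see also Boutonnet, Ioana and Salehi Golsefidy (2017) for a generalization.

*There are $c_0>0$ and a finite family $\Psi$ of increasing Möbius maps, each from a subinterval of $[0,1]$ into $[0,1]$, such that $\big|\bigcup_{\psi\in\Psi}\psi(A)\big|\ge(1+c_0)|A|$ for every measurable $A\subset[0,1]$ with $|A|\le\frac12$.*

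Consequently the compositions of some fixed length, taken together, carry every set of measure at least $\frac1{100}$ onto a set of measure at least $\frac12$. Let $S_1,\dots,S_k$ be the inverses of these compositions, extended by the identity where they are undefined. They are piecewise Möbius, and

$$|A|\ge\tfrac1{100}\quad\Longrightarrow\quad\Big|\bigcup_{i=1}^k S_i^{-1}(A)\Big|\ge\tfrac12 .\tag{1}$$

Fix $L\ge1$ such that $1/S_i'\le L$ and $|S_i^{-1}(A)|\le L|A|$ for all $i$ and $A$.

Let $N$ be a large integer, to be fixed in Section 3, and put $m=2^{k+1}N$. Write each $x\in X$ as $x=(e+y)/m$ with $y\in X$ and

$$e=s_0+2s_1+\dots+2^ks_k+2^{k+1}(j-1),\qquad s_i\in\{0,1\},\quad j\in\{1,\dots,N\}.$$

Put $D(x)=y$. When $x$ is uniformly distributed, the variables $s_0,\dots,s_k,j,y$ are uniform and independent.

### The network

A *network* is a finite set of gates. Each gate $g$ has a step function $\theta_g:X\to\mathbb R$, its *threshold*, and a list of $k_g\geq 0$ *inputs*. An input is a pair $(g',\varphi)$ consisting of a gate and a piecewise Möbius map. Given Borel functions $f_g:X\to[0,1]$, put

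$$z_g(x)=\theta_g(x)-\sum_{(g',\varphi)}f_{g'}(\varphi x),$$

where the sum is over the inputs of $g$. The functions $f_g$ form an *$\eta$-solution* if, outside a set of measure at most $\eta$, every gate satisfies

$$z_g(x)\ge\eta\ \Rightarrow\ f_g(x)\ge1-\eta,\qquad\qquad z_g(x)\le-\eta\ \Rightarrow\ f_g(x)\le\eta .\tag{2}$$

Our network has three kinds of gates.

- For $0\le i\le k$ there is a gate with no inputs and threshold $2s_i-1$. It represents the bit $s_i$.
- For $1\le i\le k$ there is a gate $q_i$ with threshold $j/(N+1)$ and the single input $(o,S_i\circ D)$. The gate $o$ is described next.
- The remaining gates have threshold $\frac12$ and one or two inputs, all with the identity map. On Boolean inputs they compute NOR. We arrange them in an acyclic circuit, fed by the gates above, whose output gate $o$ computes $s_0+\sum_{i=1}^ks_i(1-q_i)$ modulo two.

Throughout, $\eta=\frac1{3(N+1)}$.

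### The prior

It is convenient at first to let bidders observe *types*, with many types sharing one value. At the end of Section 4 we perturb the values so that they reveal the types.

The bidders $3,\dots,n$, if there are any, have value $0$. Their types are uniform in $X$ and independent of everything else.

A type of bidder 1 or 2 is a pair consisting of a *class* and a point $x\in X$. We measure sets of types by Lebesgue measure on each class. Each of these two bidders has an *anchor class* with value $c$ for every $c\in\{0,1,\dots,8\}$. In addition, each gate $g$ gives rise to four *active classes*, all with value $9$. They are listed below, with $\lambda>0$ a small parameter.

| class | bidder | levels $(l,h)$ | $a(x)$ |
|---|---|---|---|
| $g^1$ | 1 | $(1,7)$ | $-2\lambda+2\lambda^3(\theta_g(x)-k_g)$ |
| $g^2$ | 2 | $(2,6)$ | $-\lambda$ |
| $g^3$ | 1 | $(3,5)$ | $\lambda$ |
| $g^4$ | 2 | $(4,8)$ | $\frac32\lambda^2$ |

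The levels and the functions $a$ serve only to define the prior. Bids are not restricted.

A *link* from a class $C$ to a class $C'$ of the other bidder, with map $\varphi$ and weight $w(x)$, is the measure that gives mass $w(x)\,dx$ to the pair of types $((C,x),(C',\varphi x))$. We use the following links, where $K$ is a large parameter. The map is the identity except in the last case.

1. The two anchor classes with value $c$ are linked with weight $K$.
2. An active class with levels $(l,h)$ is linked to the other bidder's anchor classes with values $l$ and $h$. The respective weights are
$$\alpha=\frac1{9-l},\qquad\beta=\frac{1+a(x)}{9-h}-\alpha .$$
3. The pairs $(g^1,g^2)$, $(g^2,g^3)$, $(g^3,g^4)$ are linked with weights $\lambda,\lambda,\lambda^2$.
4. For each input $(g',\varphi)$ of $g$, there is a link from $g^1$ to $(g')^4$ with map $\varphi$ and weight $\lambda^3$.

The types of bidders 1 and 2 are distributed according to the sum of these links, divided by its total mass $Z$.

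Each type $t$ of these bidders is joined to finitely many types $t'$, its *opponents*. Its belief about them is proportional to weights $w(t,t')$. A link contributes $w(x)$ to this weight at its starting type $(C,x)$, and $w(x)/\varphi'(x)$ at its ending type $(C',\varphi x)$.

We take $\lambda\le\frac1{2000}$ so small that $|a|\le3\lambda$, that $\beta>0$, and that the active opponents of any active type have total weight at most $3\lambda$. One further smallness condition on $\lambda$ appears in Section 4. The constants are chosen in the order $N,\lambda,K,\epsilon$.

## 3 No approximate solutions of the network

The network asks for a set $A\subset X$ that obeys

$$1_A(x)=s_0+\sum_{i=1}^ks_i\,1_A(S_iy)\pmod 2 .\tag{3}$$

A measurable set is nearly full or nearly empty in most short intervals. We shall see that (3) passes the opposite behaviour from each scale to a smaller one, and does so even in the presence of errors.

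Fix a Borel set $A$. Call an open interval $I\subset X$ *balanced* if $|A\cap I|=|I|/2$, and let $M_r$ be the union of the balanced intervals of length at most $r$. For any interval $I$ put
$$\nu_A(I)=\min(|A\cap I|,\,|I\setminus A|).$$

**Lemma 1:** We have $|M_r|\to0$ as $r\to0$. If $I$ has length at most $r$, then $|M_r\cap I|\ge\nu_A(I)$.

**Proof:** The sets $M_r$ shrink as $r$ decreases. A point in all of them is a density point neither of $A$ nor of its complement. The first claim therefore follows from Lebesgue's density theorem.

For the second, we may assume that $I$ is open and that $|A\cap I|\le|I|/2$. Every density point of $A$ in $I$ lies in an open subinterval that is more than half filled by $A$. Enlarging this subinterval continuously to $I$, we pass through a balanced interval. So almost all of $A\cap I$ lies in $M_r$. $\Box$

**Lemma 2:** If $N$ is large enough, then no Borel set satisfies (3) outside a set of measure at most $\frac1{500}$.

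**Proof:** Suppose that $A$ does. Let $A'$ be the set on which the right side of (3) equals $1$, so that $|A\triangle A'|\le\frac1{500}$. By Lemma 1, every finite family of disjoint intervals $I$ of length at most $r$ satisfies

$$|M_r|\ge\sum_I\nu_{A'}(I)-\tfrac1{500}.\tag{4}$$

Divide $X$ into intervals of length $2/m$. The two halves of each differ only in the bit $s_0$, so $A'$ fills exactly half of each interval. Hence $|M_{2/m}|\ge\frac1{50}$. We shall show that

$$r\le 2/m\ \text{ and }\ |M_r|\ge\tfrac1{50}\quad\Longrightarrow\quad|M_{r/2}|\ge\tfrac1{50}.$$

Iterating this implication contradicts Lemma 1.

Remove from $M_r$ all points within distance $r$ of an endpoint of the image of a piece of some $S_i$. These endpoints do not depend on $N$, so for large $N$ the remaining set $M'$ has measure at least $\frac1{100}$. By (1), the set $Y=\bigcup_iS_i^{-1}(M')$ has measure at least $\frac12$.

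Let $y\in Y$, with $S_iy\in M'$. Then $S_iy$ lies in a balanced interval of length at most $r$, and this interval is contained in the image of the piece containing $y$. Its preimage in that piece is an open interval $J\ni y$ of length at most $Lr$. For large $N$ the derivative $S_i'$ varies on $J$ by a factor of at most $2$. So the mean of $1_A\circ S_i$ on $J$ lies in $[\frac13,\frac23]$.

Finitely many of these intervals $J$ cover a compact subset of $Y$ of measure at least $\frac25$. A minimal subcover, listed from left to right and taken alternately, splits into two families of disjoint intervals. One of the two families has total length at least $\frac15$. We keep that family.

Fix $J$ in the family, with its index $i$, and let $y,y'$ be independent and uniform in $J$. With probability at least $\frac49$ we have $1_A(S_iy)\ne1_A(S_iy')$. When this happens, $1_{A'}$ differs at $(e+y)/m$ and $(e+y')/m$ for exactly half of the values of $e$, because changing $s_i$ reverses the comparison.

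Let $p_e$ be the proportion of $(e+J)/m$ that is filled by $A'$. We have shown that the average of $2p_e(1-p_e)$ over $e$ is at least $\frac29$. Since $\min(p,1-p)\ge p(1-p)$, it follows that

$$\sum_{e=0}^{m-1}\nu_{A'}\big((e+J)/m\big)\ge|J|/9 .$$

As $e$ and $J$ vary, the intervals $(e+J)/m$ are disjoint. Their lengths are at most $Lr/m$, which is at most $r/2$ for large $N$. Now (4) gives $|M_{r/2}|\ge\frac1{45}-\frac1{500}>\frac1{50}$. $\Box$

It remains to rule out solutions that take intermediate values. This is the purpose of the digit $j$. The map $D$ forgets it, so the input of $q_i$ can seldom be close to its threshold. Reading one number against many thresholds is also a standard device in the complexity theory of equilibria; see Daskalakis, Goldberg and Papadimitriou (2009).

**Lemma 3:** If $N$ is large enough, then the network has no $\eta$-solution.

**Proof:** Suppose that $(f_g)$ is one. Call $x$ *regular* if (2) holds at $x$ for all gates and $|z_{q_i}(x)|\ge\eta$ for all $i$. We have

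$$z_{q_i}(x)=\frac j{N+1}-f_o(S_iy).$$

The thresholds are $3\eta$ apart. So for given $i$ and $y$, at most one value of $j$ makes $|z_{q_i}(x)|<\eta$. The irregular points therefore have measure at most $\eta+k/N\le(k+1)/N$.

At a regular point every $f_g(x)$ is within $\eta$ of $0$ or $1$, and the rounded values obey the circuit. For the first two kinds of gates this follows from (2). For the NOR gates it follows by induction along the circuit, using $\eta\le\frac16$.

Put $A=\{f_o>\frac12\}$, and suppose that $x$ and all the points $S_iy$ are regular. Since $3\eta\le j/(N+1)\le1-3\eta$, the rounded value of $q_i$ at $x$ is $1-1_A(S_iy)$. Hence (3) holds at $x$.

The excluded points have measure at most $(1+kL)(k+1)/N$. For large $N$ this contradicts Lemma 2. $\Box$

We now fix such an $N$, and with it the network and $\eta$.

## 4 No $\epsilon$-equilibria

In an approximate equilibrium the anchors will compete their profits away and bid close to their values. An active type will then bid close to one of its two levels, and its choice between them will carry out the network.

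We begin with an idealized version of this choice. Suppose that each anchor bids its value, and that each active type $t'$ bids its high level with probability $p(t')$ and its low level otherwise. For an active type $t$ with levels $(l,h)$, and for $c\in\{l,h\}$, put

$$\omega_c(t)=\sum_{t'}w(t,t')\,\mathbb P(t'\text{ bids at most }c),\qquad\Delta(t)=(9-h)\,\omega_h(t)-(9-l)\,\omega_l(t).$$

Thus $\Delta(t)$ is the advantage of the high level over the low one. The two anchors contribute $(9-h)(\alpha+\beta)-(9-l)\alpha=a$ to it. An active opponent $t'$, with $p=p(t')$, contributes $w(t,t')$ times the following quantity.

| levels of $t$ | levels of $t'$ | contribution |
|---|---|---|
| $(1,7)$ | $(2,6)$ | $2$ |
| $(1,7)$ | $(4,8)$ | $2(1-p)$ |
| $(2,6)$ | $(1,7)$ | $-4(1-p)$ |
| $(2,6)$ | $(3,5)$ | $3$ |
| $(3,5)$ | $(2,6)$ | $-2(1-p)$ |
| $(3,5)$ | $(4,8)$ | $4(1-p)$ |
| $(4,8)$ | $(3,5)$ or $(1,7)$ | $5p-4$ |

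The first and fourth rows do not involve $p$. When one pair of levels is nested inside another, the outer type influences the inner type but is not influenced in return. This is what allows the weights around a cycle of the network to return from $\lambda^3$ to $\lambda$.

Put $f_g(x)=p(g^4,x)$. Adding up the contributions gives

$$\begin{aligned}
\Delta(g^1,x)&=2\lambda^3z_g(x),\\
\Delta(g^2,x)&=4\lambda\big(p(g^1,x)-\tfrac12\big),\\
\Delta(g^3,x)&=2\lambda\big(p(g^2,x)-\tfrac12\big)+O(\lambda^2),\\
\Delta(g^4,x)&=5\lambda^2\big(p(g^3,x)-\tfrac12\big)+O(\lambda^3).
\end{aligned}\tag{5}$$

The implied constants depend only on the network. We fix $\lambda$ so small that, for $i=1,2,3$ and every function $p$,

$$p(g^i,x)\ge\tfrac34\Rightarrow\Delta(g^{i+1},x)\ge\lambda^2,\qquad p(g^i,x)\le\tfrac14\Rightarrow\Delta(g^{i+1},x)\le-\lambda^2.\tag{6}$$

Put $\delta=\lambda^3\eta^2/100$.

Now consider an actual $\epsilon$-equilibrium, under any tie-breaking rule, which may depend on the types. Let $B_t$ be the random bid of a type $t$ of bidder 1 or 2, and let $F_t$ be its distribution function. Let $R$ be the highest bid of the bidders $3,\dots,n$, and let $G$ be its distribution function. If $n=2$, put $R=0$. The variable $R$ is independent of the types and bids of the first two bidders.

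A type with value $0$ never has a positive payoff and can secure zero. So each bidder's expected loss at such types is at most $\epsilon$. With probability $K/Z$ all the values are $0$, and then the winner loses at least $R$. Hence $\frac K{2Z}\,\mathbb P(R>\frac12)\le n\epsilon$. We take $\epsilon$ small enough to ensure that

$$G(\tfrac12)\ge1-\delta .\tag{7}$$

For a type $t$ with value $v$, let $\pi(t)$ be its expected payoff, computed with the unnormalized weights $w(t,t')$. Put

$$W_t(b)=G(b)\sum_{t'}w(t,t')F_{t'}(b),\qquad\pi^*(t)=\sup_b\,(v-b)_+W_t(b).$$

However ties are broken,

$$\pi(t)\le\mathbb E\big[(v-B_t)_+W_t(B_t)\big]\le\pi^*(t).\tag{8}$$

Conversely, by bidding slightly above a suitable $b$, or by bidding $0$ when $v=0$, the type can secure a payoff arbitrarily close to $\pi^*(t)$. Rational bids suffice for this, so the deviations can be chosen in a Borel way. The *regret* $\rho=\pi^*-\pi$ is therefore non-negative, and for each of the two bidders

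$$\int\rho(t)\,dt\le Z\epsilon .\tag{9}$$

Put $I_c=[c-\delta,\,c+\frac12]$. Call an anchor with value $c\ge1$ *settled* if $\mathbb P(|B_t-c|\ge\delta)\le\delta$. Call an active type *settled* if $\mathbb P(B_t\notin I_l\cup I_h)\le\delta$. From now on $p(t)=\mathbb P(B_t\in I_h)$, and $\omega_c$, $\Delta$ and $f_g$ are defined from this function $p$.

The next lemma is a quantitative form of Bertrand's argument.

**Lemma 4:** If $K$ is large enough, then any two linked anchors with value $c\ge1$ and regrets at most $1$ are both settled.

**Proof:** Call the anchors $t_1,t_2$, and let $F_1,F_2$ be the distribution functions of their bids. Let $u_1,u_2$ be their expected payoffs conditional on meeting each other. Put

$$U_1=\sup_b\,(c-b)_+G(b)F_2(b),\qquad U_2=\sup_b\,(c-b)_+G(b)F_1(b).$$

The other opponents of $t_i$ have total weight at most a constant $C_0$ that does not depend on $K$. Therefore

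$$KU_i\le\pi^*(t_i)\le\pi(t_i)+1\le Ku_i+8C_0+1 .$$

So $u_i\ge U_i-\tau$, where $\tau=(8C_0+1)/K$.

Let $M$ be the larger of the two bids. If $M>c$ and $R\le\frac12$, then one of the two anchors wins and makes a loss. By (7),

$$u_1+u_2\le\mathbb E\big[(c-M)_+G(M)\big]-\tfrac12\,\mathbb E(M-c)_+ .$$

Put $\gamma=\sqrt{U_1U_2}\le c$, and let $F=F_1F_2$ be the distribution function of $M$. The definitions of $U_1$ and $U_2$ give

$$(c-M)_+G(M)\le\min\big(c,\ \gamma/\sqrt{F(M)}\big)\quad\text{almost surely}.$$

Since $\mathbb P(F(M)\le u)\le u$ for every $u\in[0,1]$, the expectation of the right side is at most

$$\int_0^1\min(c,\gamma/\sqrt u)\,du=2\gamma-\gamma^2/c .$$

Combining these inequalities, we obtain

$$\big(\sqrt{U_1}-\sqrt{U_2}\big)^2+\frac{U_1U_2}c+\tfrac12\,\mathbb E(M-c)_+\le2\tau .$$

Thus $U_1$ and $U_2$ tend to zero uniformly as $K$ grows. Finally, by (7),

$$F_2(c-\delta)\le 2U_1/\delta,\qquad F_1(c-\delta)\le2U_2/\delta,\qquad\mathbb P(M\ge c+\delta)\le4\tau/\delta .$$

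For large $K$ each of these bounds is at most $\delta/2$. $\Box$

We fix such a $K$. The next two lemmas show that the active types behave as in the idealized auction.

**Lemma 5:** Let $t$ be an active type whose two anchors are settled. If $\rho(t)\le\delta/32$, then $t$ is settled.

**Proof:** Since $\alpha+\beta\le2$, we have

$$W_t(b)\le\alpha\,1_{\{b>l-\delta\}}+\beta\,1_{\{b>h-\delta\}}+2\delta+3\lambda .$$

Let $b\notin I_l\cup I_h$, and multiply the first two terms by $(9-b)_+$. There are three cases.

- Below $I_l$ the product is $0$.
- Between the two intervals it is at most $1-\alpha/2\le\frac{15}{16}$.
- Above $I_h$ it is at most $(9-h-\frac12)(\alpha+\beta)\le\frac78(1+3\lambda)\le\frac{15}{16}$.

Hence $(9-b)_+W_t(b)\le\frac{15}{16}+18\delta+27\lambda$.

On the other hand, taking $b=l+\delta$ and using (7) gives $\pi^*(t)\ge(1-\delta)^3\ge1-3\delta$. As $\delta,\lambda\le\frac1{2000}$, the two bounds differ by at least $\frac1{32}$. By (8), we get $\mathbb P(B_t\notin I_l\cup I_h)\le32\rho(t)\le\delta$. $\Box$

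**Lemma 6:** Let $t$ be an active type with $\rho(t)\le\delta/32$, all of whose opponents are settled. If $\Delta(t)\ge2\lambda^3\eta$, then $p(t)\ge1-\eta$. If $\Delta(t)\le-2\lambda^3\eta$, then $p(t)\le\eta$.

**Proof:** Let $c\in\{l,h\}$ and $b\in I_c$. No active opponent of $t$ has $c$ as a level, and the intervals belonging to distinct integers are disjoint. So for every opponent $t'$ except the anchor with value $c$, the number $F_{t'}(b)$ is within $\delta$ of the probability used to define $\omega_c(t)$. For that anchor the idealized probability is $1$, and $F_{t'}(c+\delta)\ge1-\delta$.

The total weight of the opponents is at most $2$. Using (7), we find

$$W_t(b)\le\omega_c(t)+2\delta,\qquad W_t(c+\delta)\ge\omega_c(t)-4\delta .$$

With $V_c=(9-c)\,\omega_c(t)$, it follows that

$$(9-b)W_t(b)\le V_c+20\delta\quad\text{for }b\in I_c,\qquad\qquad\pi^*(t)\ge V_c-34\delta .$$

Suppose that $\Delta(t)=V_h-V_l\ge2\lambda^3\eta$. Then for every $b\in I_l$, the quantity $(9-b)W_t(b)$ falls short of $\pi^*(t)$ by at least $2\lambda^3\eta-54\delta\ge\lambda^3\eta$. By (8),

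$$\mathbb P(B_t\in I_l)\le\frac{\delta}{32\lambda^3\eta}\le\frac\eta2 .$$

By Lemma 5 the type $t$ is settled, so $p(t)\ge1-\delta-\eta/2\ge1-\eta$. In the other case, the same estimate with the levels exchanged gives $p(t)\le\eta/2$. $\Box$

**Lemma 7:** For every $n\ge2$ there is an $\epsilon_0>0$ such that the auction with types has no $\epsilon_0$-equilibrium under any tie-breaking rule.

**Proof:** Take an $\epsilon$-equilibrium as above, and call a type *bad* if its regret exceeds $\delta/32$. By (9), the bad types have measure at most $64Z\epsilon/\delta$.

Passing from a set of types to the set of their opponents multiplies measure by at most a constant. Let $E$ be the set of $x$ for which some type $(g^i,x)$ is within three such steps of a bad type. For small enough $\epsilon$ we have $|E|\le\eta$.

Let $x\notin E$. By Lemmas 4 and 5, all opponents of all the types $(g^i,x)$ are settled. So Lemma 6 applies to these types.

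If $z_g(x)\ge\eta$, then (5) gives $\Delta(g^1,x)\ge2\lambda^3\eta$, and hence $p(g^1,x)\ge1-\eta$. We have $\eta\le\frac14$ and $\lambda^2\ge2\lambda^3\eta$. So (6) and Lemma 6 pass this conclusion to $g^2$, to $g^3$ and to $g^4$ in turn. Thus $f_g(x)\ge1-\eta$. In the same way, $z_g(x)\le-\eta$ implies $f_g(x)\le\eta$.

The functions $f_g$ therefore form an $\eta$-solution, contrary to Lemma 3. $\Box$

We now return to the standard model, in which a bidder observes only its value. A *placement* assigns to each bidder a Borel injection from its types into $[0,10]$, sending every type to within $\epsilon_0/4$ of its original value. Regard the images as the new values.

**Lemma 8:** The prior produced by any placement is obstructed. Moreover, let $P=wP_1+(1-w)P_2$, where $w>0$ and $P_1$ is obstructed. If there are Borel sets $E_i$ with $P_1(v_i\in E_i)=1$ and $P_2(v_i\in E_i)=0$ for every bidder $i$, then $P$ is obstructed.

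**Proof:** A placement leaves each bidder's information unchanged, and changes each payoff by at most $\epsilon_0/4$. An $\epsilon_0/2$-equilibrium of the new auction would therefore contradict Lemma 7.

For the second claim, consider deviations of bidder $i$ that are confined to $E_i$. They show that a $w\epsilon$-equilibrium for $P$ is an $\epsilon$-equilibrium for $P_1$. $\Box$

**Theorem 1:** For two bidders there is a symmetric prior, and an $\epsilon>0$, such that the first-price auction has no $\epsilon$-equilibrium under any tie-breaking rule. The prior is a finite sum of measures, each a multiple of the image of Lebesgue measure on an interval under a map $v\mapsto(v,\psi(v))$ or $v\mapsto(\psi(v),v)$, where $\psi$ is an increasing Möbius function. Its marginals have bounded densities.

**Proof:** Map each class affinely and increasingly onto a short interval near its value, using disjoint intervals for all the classes of both bidders. The resulting prior $P_1$ is obstructed. It is a sum of the stated form, because all the weights are step functions and all the maps are piecewise Möbius. Its marginals have bounded densities, because the derivatives of these maps are bounded away from zero.

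Average $P_1$ with its reflection in the diagonal. The result is symmetric, and it is obstructed by Lemma 8. $\Box$

By (A), this auction also has no $\epsilon/2$-equilibrium on any sufficiently fine grid. So there is a two-player game with finitely many actions, one-dimensional types and a semialgebraic prior that has no approximate equilibrium. The endogenous tie-breaking of Jackson, Simon, Swinkels and Zame (2002) does not help either. An equilibrium in their sense, with truthful announcements, would give an equilibrium for a rule that depends on the values.

## 5 Other priors

An obstructed prior can be placed on a very small set of values. It then remains an obstruction whatever happens elsewhere.

**Theorem 2:** Let $n\ge2$. In the total variation distance, the obstructed priors form an open and dense subset of all priors. The independent uniform prior is a limit of obstructed priors whose marginals are all uniform. For $n=2$ these can be taken symmetric.

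**Proof:** Openness follows from (B).

For density, let $P_2$ be any prior. Every interval contains uncountably many disjoint Cantor sets, and all but countably many of them are null for every marginal of $P_2$. Place the classes injectively in such null sets, and let $P_1$ be the resulting prior. By Lemma 8, the prior $wP_1+(1-w)P_2$ is obstructed for every $w\in(0,1]$. Its distance from $P_2$ is at most $w$.

For uniform marginals, fix a small $w>0$, and treat the type space of each bidder $i\ge3$ as a single class. A bidder's type has a positive density on each of its classes. Use the distribution function of this density to map the class onto an interval near its value, with length $10w$ times the probability of the class. For small $w$, all these intervals can be chosen disjoint.

Let $E_i$ be the union of the intervals of bidder $i$. The resulting prior $P_1$ has $i$-th marginal uniform on $E_i$, and $E_i$ has length $10w$. Let $P_2$ be the product of the uniform distributions on the complements of the sets $E_i$.

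Then $wP_1+(1-w)P_2$ is obstructed and has uniform marginals. On the product of the complements its density relative to the independent uniform prior is at least $1$. So its distance from that prior is at most $nw$.

For $n=2$, give weight $w$ to each of $P_1$ and its reflection. Give weight $1-2w$ to independent uniform values outside $E_1\cup E_2$. This prior is symmetric, has uniform marginals, is obstructed, and is within $4w$ of the independent uniform prior. $\Box$

By openness we can also mix in a small multiple of the uniform prior. So the examples of Theorem 2 can be given full support.

The hyperbolas in Theorem 1 cannot be replaced by straight segments. This is essentially an instance of the theorem of Hellman and Levy (2022) on hyperfinite type spaces, and we include the short argument. It uses the theorem of Ornstein and Weiss (1980) and Connes, Feldman and Weiss (1981):

*For a Borel action of a countable amenable group and any Borel probability measure, the orbit relation is, on an invariant set of full measure, an increasing union of Borel equivalence relations with finite classes.*

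**Theorem 3:** Let $n=2$, and suppose that the prior $P$ is carried by countably many straight lines, none of them parallel to an axis. Then every tie-breaking rule admits an $\epsilon$-equilibrium for every $\epsilon>0$.

**Proof:** The lines are graphs of affine maps of $\mathbb R$. These maps generate a countable solvable group, which is amenable. Almost surely the two values lie in the same orbit.

Fix $s>0$, and apply the theorem just quoted to the average of the two marginals. We obtain a Borel equivalence relation with finite classes under which the two values are equivalent with probability at least $1-s$. Let $P'$ be $P$ conditioned on this event.

Under $P'$ the class is common knowledge, and it can be labelled by its least element. Restrict the bids to multiples of $s$. Conditional on the class, the auction is now a finite game. Its equilibria form a non-empty compact set, and these sets have a Borel graph over the labels. So an equilibrium can be selected in a Borel way.

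By (A) and (B), the selected strategies form a $41s$-equilibrium for $P$. $\Box$

## 6 Conclusion: open questions

How large can $\epsilon$ be, and how few arcs are needed? Our constants come from an iterated expander and several successive choices of small parameters, and we have not estimated them. It would be interesting to know whether a prior on a single irreducible algebraic curve can be obstructed.

Can an affiliated prior be obstructed? Affiliation makes sense for singular measures too. It restricts how the arcs of the support may cross, and our construction appears to need many crossings.

With three or more bidders, can an obstructed prior be exchangeable? Theorem 2 gives identical marginals, but its construction assigns different roles to the bidders. Under an exchangeable prior a bidder would not know which rival it is linked to, and the argument of Section 4 would have to allow for this.
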